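\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{enumitem}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\mathrm{loc}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A sharp metric characterization of Sobolev spaces]{A sharp form of the purely metric characterization of Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alvarado and Chrontsios-Garitsis proved that the compactly H\"older class $CH^{p,1-Q/p}$, $p>Q$, is a local Sobolev space on every complete $Q$-Ahlfors regular space with a $p$-Poincar\'e inequality. We prove the converse. If $X$ is a locally compact metric space without isolated points that is locally $Q$-homogeneous in the sense of Assouad, then $CH^{p,1-Q/p}$ is a local Haj\l asz or Newtonian space, for some measure and some exponent, if and only if $X$ is locally $Q$-Ahlfors regular and supports a local $p$-Poincar\'e inequality. An example shows that homogeneity cannot be omitted. We also show that a relaxation of the compactly H\"older seminorm characterizes continuous Newtonian mappings for all $1<p<\infty$, with no Poincar\'e inequality and no Ahlfors regularity. Finally, we identify $L^p\log L$ as the optimal integrability of the gradient for membership in the modified compactly H\"older class.
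\end{abstract}

\maketitle

\section{Introduction}

A large part of first-order analysis can be carried out without a smooth structure. The Sobolev spaces $M^{1,p}$ of Haj\l asz \cite{Haj} and $N^{1,p}$ of Shanmugalingam \cite{Sh} make sense on any metric measure space, and they underlie nonlinear potential theory and the theory of quasiconformal mappings in that generality; see \cite{Ch,HK,HKST}. Both notions depend on the choice of a measure. It is natural to ask when the metric alone determines a Sobolev space, and what this says about the underlying geometry.

The compactly H\"older class $CH^{p,\alpha}(X\colon Y)$, introduced in \cite{CG} for the study of dimension distortion, is defined by distances only. It asks for a uniform bound on the $p$-sum of the $\alpha$-H\"older coefficients of a mapping over fine, well separated covers by balls of equal radius. Allowing unequal radii gives the modified class $CH^{p,\alpha}_m(X\colon Y)$ of \cite{ACG1}. Sums of oscillations over packings also appear in Euclidean Sobolev theory, for instance in \cite{Shv}. Put
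$$
\alpha_p:=1-\frac Qp .
$$
Alvarado and Chrontsios-Garitsis \cite[Theorem 1.1]{ACG} recently showed that if $X$ is complete, $Q$-Ahlfors regular and supports a $p$-Poincar\'e inequality, $V$ is a Banach space, and $Q<q<p$, then
\begin{equation}\label{eq:ACG}
CH^{p,\alpha_p}(X\colon V)=M^{1,p}_\loc(X\colon V)=N^{1,p}_\loc(X\colon V)\subset CH^{q,\alpha_q}_m(X\colon V).
\end{equation}
Here and below, Sobolev classes consist of continuous mappings. We determine when the equalities in \eqref{eq:ACG} hold, what replaces them when they fail or when $p\le Q$, and what the sharp form of the last inclusion is.

Throughout the paper $X$ is a nonempty, separable, locally compact metric space. Following Assouad \cite{As}, we call a set $K$ \emph{$Q$-homogeneous with constant $H\ge1$} if, for $0<r\le R$, every $r$-separated subset of $K$ of diameter at most $R$ has at most $H(R/r)^Q$ points. We call $X$ \emph{locally $Q$-homogeneous} if each compact subset is $Q$-homogeneous. This is only an upper bound on the dimension, and it involves no measure. It holds for every locally compact subset of a $Q$-Ahlfors regular space.

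For $A\subset X$ and $f\colon X\to Y$, let
\begin{equation}\label{eq:seminorm}
[f]_A:=\sup\Big(\sum_i\frac{d_Y(f(x_i),f(y_i))^p}{d(x_i,y_i)^{\alpha p}}\Big)^{1/p},
\end{equation}
where the supremum runs over all $r>0$ and all finite families of pairs in $A$ with $0<d(x_i,y_i)\le r$ and $d(x_i,x_j)\ge r$ for $i\ne j$. On a locally homogeneous space, $f\in CH^{p,\alpha}$ exactly when $[f]_K<\infty$ for all compact $K$ (Lemma~\ref{lem:systems}). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1\le Q<p<\infty$ and $\alpha=\alpha_p$, and let $X$ be locally $Q$-homogeneous and without isolated points. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $CH^{p,\alpha_p}(X\colon\R)=M^{1,q}_\loc(X,\mu\colon\R)$ for some measure $\mu$ and some $q\in[1,\infty)$.
\item $CH^{p,\alpha_p}(X\colon\R)=N^{1,q}_\loc(X,\mu\colon\R)$ for some measure $\mu$ and some $q\in[1,\infty)$.
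\item $\lim_{R\to0}[f]_{B(z,R)}=0$ for every $f\in CH^{p,\alpha_p}(X\colon\R)$ and every $z\in X$.
\item With the Hausdorff measure $\HH^Q$, the space $X$ is locally $Q$-Ahlfors regular and supports a local $p$-Poincar\'e inequality.
\end{enumerate}
When they hold, $CH^{p,\alpha_p}(X\colon V)=M^{1,p}_\loc(X,\HH^Q\colon V)=N^{1,p}_\loc(X,\HH^Q\colon V)$ for every Banach space $V$.
\end{theorem}

In the Ahlfors regular setting of \cite{ACG}, this settles the question for all values of the parameters.

\begin{corollary}\label{cor:all}
Let $X$ be locally $Q$-Ahlfors regular, $Q\ge1$, and let $p,\alpha\in(0,\infty)$. Then $CH^{p,\alpha}(X\colon\R)$ is a local Haj\l asz or Newtonian space, for some measure and some exponent in $[1,\infty)$, if and only if $p>Q$, $\alpha=\alpha_p$, and $X$ supports a local $p$-Poincar\'e inequality.
\end{corollary}

The sufficiency of (d) is a local version of the equalities in \eqref{eq:ACG}, and the new content of Theorem~\ref{thm:main} is its necessity. The closest earlier result is due to Durand-Cartagena, Jaramillo and Shanmugalingam \cite{DJS}. On a complete $Q$-Ahlfors regular space with $p>Q$, they characterize the $p$-Poincar\'e inequality by a Morrey estimate for Newtonian functions and by a two-point modulus estimate. The implication (b)$\Rightarrow$(d), in the case where $q=p$ and $\mu$ is already known to be $Q$-Ahlfors regular, is essentially a local form of their theorem. Lower mass bounds have also been derived from Sobolev embeddings, see \cite{AGH}. In Theorem~\ref{thm:main}, however, the measure is arbitrary, and $\mu$ itself need not turn out to be regular: adding a point mass to Lebesgue measure on $\R$ does not affect (b). Moreover, conditions (a) and (c) do not mention curves, and (c) does not mention a measure. Thus (c) is a purely metric test for Ahlfors regularity together with the Poincar\'e inequality.

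One might hope to remove the homogeneity assumption as well. Theorem~\ref{thm:example} shows that this is impossible: the equalities in \eqref{eq:ACG} hold, for $V=\R$, on a planar continuum that is not Ahlfors regular. We do not classify the non-homogeneous spaces on which they hold.

When (d) fails, a metric description of Sobolev mappings needs a different functional, and the same is true when $p\le Q$. It is enough to let the H\"older coefficients control $f$ along chains, up to a small error. Let $K$ be compact and let $N$ be an \emph{$r$-net} of $K$, that is, a maximal $r$-separated subset. We call $c\colon N\to[0,\infty)$ \emph{$\delta$-admissible} for $f\colon K\to Y$ if
$$
d_Y(f(x_0),f(x_n))\le\delta+r^{\alpha_p}\sum_{j=0}^nc(x_j)
$$
whenever $x_0,\dots,x_n\in N$ and $d(x_j,x_{j+1})\le2r$ for all $j$. The exponent $\alpha_p$ may now be zero or negative. Define
$$
\langle f\rangle_{p,\alpha_p}(K):=\sup_{\delta>0}\,\liminf_{r\to0}\,\inf_{N,c}\Big(\sum_{x\in N}c(x)^p\Big)^{1/p},
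$$
where $N$ ranges over the $r$-nets of $K$ and $c$ over the $\delta$-admissible functions on $N$. Let $\|f\|_{\dot N^{1,p}(K)}$ be the infimum of $\|g\|_{L^p(K,\HH^Q)}$ over the upper gradients $g$ of $f$ on $K$.

\begin{theorem}\label{thm:relaxed}
Let $Q>0$ and $1<p<\infty$, and let $K$ be a compact metric space that is $Q$-homogeneous with constant $H$. There is $C=C(H,Q,p)$ such that every continuous mapping $f$ of $K$ into a metric space satisfies
$$
C^{-1}\|f\|_{\dot N^{1,p}(K)}\le\langle f\rangle_{p,\alpha_p}(K)\le C\|f\|_{\dot N^{1,p}(K)}.
$$
In particular, if $X$ is locally $Q$-homogeneous, then a continuous $f\colon X\to V$ lies in $N^{1,p}_\loc(X,\HH^Q\colon V)$ if and only if $\langle f\rangle_{p,\alpha_p}(K)<\infty$ for every compact $K\subset X$.
\end{theorem}

The same set appears in all three terms, whereas the comparison in \cite[Theorem 1.2]{ACG} uses three nested sets. Theorem~\ref{thm:relaxed} is a measure-free relative of the discrete energies of Ambrosio, Colombo and Di Marino \cite{ACD} and of the chain Sobolev spaces of Caputo and Cavallucci \cite{CC}. Its proof resembles the comparison between combinatorial and analytic moduli in \cite{Hai}.

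Finally, \cite[Theorem 5.1]{ACG} shows that the last inclusion in \eqref{eq:ACG} fails in $\R^n$ for $q=p$. We show that exactly one logarithm is lost, on every Ahlfors regular space.

\begin{theorem}\label{thm:endpoint}
Let $X$ be locally $Q$-Ahlfors regular and let $1\le Q<p<\infty$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that a continuous $f\colon X\to V$ has, on each compact set $K$, a Haj\l asz gradient $g$ with $\int_Kg^p\log(e+g)\,d\HH^Q<\infty$. Then $f\in CH_m^{p,\alpha_p}(X\colon V)$. If $X$ supports a local $p$-Poincar\'e inequality, the same holds with upper gradients.
\item Let $G\colon(0,1)\to[0,\infty)$ be measurable with $\int_0^1G^p\log(e+G)=\infty$. There are a compactly supported continuous $f\notin CH_m^{p,\alpha_p}(X\colon\R)$ and a function $g$, which is both a Haj\l asz gradient and an upper gradient of $f$, such that $\HH^Q(\{g>t\})\le|\{G>t\}|$ for all $t>0$.
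\end{enumerate}
\end{theorem}

Part (i), applied with the exponent $q$, contains the last inclusion in \eqref{eq:ACG}. Part (ii) says that no weaker condition on the distribution of the gradient suffices.

Let us describe the proof of Theorem~\ref{thm:main}. Whatever the measure, a Sobolev function agrees near a given point, up to a constant, with a function of small norm. Together with the uniform boundedness principle this gives (c). The central step is a gliding hump construction. It shows that under (c), the seminorm of a Lipschitz function with small support is controlled by what is seen at arbitrarily fine scales. On a homogeneous space, the sums at fine scales are bounded by integrals against $\HH^Q$, and we obtain a Morrey estimate for this measure. An approximation by chains turns that estimate into a supply of curves, from which the lower mass bound and the Poincar\'e inequality both follow.

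Section~2 contains definitions and two preliminary lemmas. Theorem~\ref{thm:main} and Corollary~\ref{cor:all} are proved in Section~3, Theorem~\ref{thm:relaxed} in Section~4, and Theorem~\ref{thm:endpoint} in Section~5. The non-homogeneous example is constructed in Section~6.

\section{Background}

Balls are open, and $\lambda B(x,r):=B(x,\lambda r)$. A set is \emph{$r$-separated} if distinct points of it are at distance at least $r$. A \emph{$\sigma$-chain} is a finite sequence of points with consecutive distances at most $\sigma$. A \emph{measure} is a Borel measure that is finite on compact sets. The Hausdorff measure $\HH^Q$ is defined with the gauge $(\diam A)^Q$. When no measure is named, integrals, averages $u_B=\fint_Bu$ and function spaces refer to $\HH^Q$.

We say that $X$ is \emph{locally $Q$-Ahlfors regular} if for each compact $E\subset X$ there are $C,r_0>0$ with
$$
C^{-1}r^Q\le\HH^Q(B(x,r))\le Cr^Q,\qquad x\in E,\ 0<r\le r_0.
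$$
Any measure with these bounds is comparable to $\HH^Q$ on compact sets, so the use of $\HH^Q$ is no restriction. Such a space is locally $Q$-homogeneous. With $A=(2C^2)^{1/Q}$, a comparison of measures gives
\begin{equation}\label{eq:annulus}
B(x,At)\setminus B(x,t)\ne\emptyset,\qquad x\in E,\ 0<At\le r_0,
\end{equation}
so there are no isolated points. We say that $X$ supports a \emph{local $p$-Poincar\'e inequality} if for each compact $E$ there are $C,r_0>0$ and $\lambda\ge1$ such that
\begin{equation}\label{eq:PI}
\fint_B|u-u_B|\le Cr\Big(\fint_{\lambda B}g^p\Big)^{1/p}
\end{equation}
for all $B=B(x,r)$ with $x\in E$ and $r\le r_0$, all Lipschitz $u\colon X\to\R$, and $g=\Lip u$. Here $\Lip u(x):=\limsup_{r\to0}\sup_{y\in B(x,r)}|u(x)-u(y)|/r$.

For $\phi\ge0$ let $M_\rho\phi(x):=\sup_{0<r<\rho}\fint_{B(x,r)}\phi$. If $X$ is locally Ahlfors regular, $K$ is compact and $\rho$ is small, the $5r$-covering lemma gives the usual bound
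$$
\HH^Q(\{x\in K:M_\rho\phi(x)>t\})\lesssim\frac1t\int_{\{\phi>t/2\}}\phi .
$$
Integrating in $t$ shows that $M_\rho$ maps $L^s(X)$ to $L^s(K)$ for $s>1$, and that
\begin{equation}\label{eq:LlogL}
\int_KM_\rho\phi\lesssim\HH^Q(K)+\int_X\phi\log(e+\phi).
\end{equation}

On a homogeneous set, $\HH^Q$ controls sums over separated sets even without a lower mass bound.

\begin{lemma}\label{lem:count}
Let $K$ be compact and $Q$-homogeneous with constant $H$. Then $\HH^Q(F)\le2^QH(\diam F)^Q$ for all $F\subset K$. Moreover, for continuous $\phi\colon K\to[0,\infty)$,
$$
\limsup_{r\to0}\ \sup_N\ r^Q\sum_{x\in N}\phi(x)\le H\int_K\phi\,d\HH^Q,
$$
where $N$ ranges over the $r$-separated subsets of $K$.
\end{lemma}

\begin{proof}
For $0<r\le\diam F$, the set $F$ is covered by at most $H(\diam F/r)^Q$ balls of radius $r$. This gives the first claim.

For compact $F\subset K$, let $n_r(F)$ be the largest cardinality of an $r$-separated subset of $F$. Given $\eta>0$, cover $F$ by finitely many open sets of diameters at most $R_j>0$, with $\sum_jR_j^Q\le\HH^Q(F)+\eta$. For $r\le\min_jR_j$ we have $r^Qn_r(F)\le H\sum_jR_j^Q$. Hence $\limsup_{r\to0}r^Qn_r(F)\le H\HH^Q(F)$. Now
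$$
r^Q\sum_{x\in N}\phi(x)\le\int_0^{\max\phi}r^Qn_r(\{\phi\ge t\})\,dt,
$$
and the integrand is at most $H(1+\diam K)^Q$ for $r\le1$. The reverse Fatou lemma finishes the proof.
\end{proof}

\subsection{Sobolev-type mappings}
The $\alpha$-H\"older coefficient $|f|_{\alpha,B}$ of $f\colon X\to Y$ on a set $B$ is the supremum of $d_Y(f(x),f(y))/d(x,y)^\alpha$ over distinct $x,y\in B$. For $\eps\in(0,1)$, an \emph{$\eps$-cover} of $E$ is an at most countable cover of $E$ by balls $B_i$, each meeting $E$, such that the balls $\eps B_i$ are pairwise disjoint.

\begin{definition}[\cite{ACG1,ACG,CG}]
Let $p,\alpha>0$. We write $f\in CH_m^{p,\alpha}(X\colon Y)$ if for each compact $E\subset X$ and each $\eps\in(0,1)$ there are $r_E,C_E>0$ such that $\sum_i|f|_{\alpha,B_i}^p\le C_E$ for all $\eps$-covers of $E$ with radii less than $r_E$. We write $f\in CH^{p,\alpha}(X\colon Y)$ if this is required only of covers by balls of one common radius.
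\end{definition}

An \emph{$r$-system} in $A$ is a finite family $\cS=\{(x_i,y_i)\}$ of pairs of points of $A$ with $0<d(x_i,y_i)\le r$ and $d(x_i,x_j)\ge r$ for $i\neq j$. Set
$$
\|f\|_\cS:=\Big(\sum_i\frac{d_Y(f(x_i),f(y_i))^p}{d(x_i,y_i)^{\alpha p}}\Big)^{1/p},
\qquad E_r(f;A):=\sup_\cS\|f\|_\cS,
$$
the supremum being over the $r$-systems in $A$. Thus \eqref{eq:seminorm} reads $[f]_A=\sup_{r>0}E_r(f;A)$. Systems with one pair show that $|f|_{\alpha,A}\le[f]_A$.

\begin{lemma}\label{lem:systems}
Let $X$ be locally $D$-homogeneous for some $D$, and let $p,\alpha>0$. For $f\colon X\to Y$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $f\in CH^{p,\alpha}(X\colon Y)$;
\item $\limsup_{r\to0}E_r(f;K)<\infty$ for every compact $K$;
\item $[f]_K<\infty$ for every compact $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given an $r$-system in $K$, extend $\{x_i\}$ to an $r$-net $N$ of $K$. The balls $B(x,2r)$, $x\in N$, form a $\frac14$-cover of $K$, and $y_i\in B(x_i,2r)$. So (i) implies (ii).

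Under (ii), $f$ satisfies an $\alpha$-H\"older condition on $K$ at small distances. It is therefore bounded on $K$, and $|f|_{\alpha,K}<\infty$. When $r$ is bounded below, the $r$-systems in $K$ have a bounded number of pairs. This gives (iii).

Assume (iii), and fix $E$ and $\eps$. Choose $r_E$ so that $K=\{\dist(\cdot,E)\le2r_E\}$ is compact. The balls $B_i$ of an $\eps$-cover of $E$ with radius $r<r_E$ lie in $K$, and their centers are $\eps r$-separated. By homogeneity, they split into a number of subfamilies, bounded independently of $r$, in each of which the centers are $4r$-separated. Any choice of two distinct points in each ball of a subfamily is a $2r$-system; balls with one point contribute nothing. Hence $\sum_i|f|_{\alpha,B_i}^p\lesssim[f]_K^p$.
\end{proof}

Let $\mu$ be a measure and $K\subset X$. A measurable $g\colon K\to[0,\infty]$ is a \emph{Haj\l asz gradient} of $f$ on $K$ if
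$$
d_Y(f(x),f(y))\le d(x,y)\big(g(x)+g(y)\big)
$$
for all $x,y\in K$ outside an exceptional set of $\mu$-measure zero. A Borel function $g\colon K\to[0,\infty]$ is an \emph{upper gradient} of $f$ on $K$ if $d_Y(f(\gamma(0)),f(\gamma(1)))\le\int_\gamma g\,ds$ for all rectifiable $\gamma\colon[0,1]\to K$. The class $M^{1,q}_\loc(X,\mu\colon V)$ consists of the continuous $f\colon X\to V$ that have a Haj\l asz gradient in $L^q(K,\mu)$ on every compact $K$. The class $N^{1,q}_\loc(X,\mu\colon V)$ is defined in the same way with upper gradients. One always has
\begin{equation}\label{eq:MinN}
M^{1,q}_\loc(X,\mu\colon V)\subset N^{1,q}_\loc(X,\mu\colon V);
\end{equation}
see \cite[Section 4]{Sh} and \cite[Section 10.2]{HKST}. For the reverse inclusion we use the following local form of the Keith--Zhong theorem \cite{KZ}.

\begin{theorem}[{Bj\"orn--Bj\"orn \cite[Theorem 1.4]{BB}}]\label{thm:BB}
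Let $U$ be a locally compact metric space with a measure $\mu$ that is positive and finite on balls, and let $p>1$. Suppose there are $C$ and $\lambda$ such that each point of $U$ has a neighborhood in which every ball $B=B(x,r)$ satisfies $\mu(2B)\le C\mu(B)$, and satisfies \eqref{eq:PI} with respect to $\mu$ for all $u$ integrable on $\lambda B$ and all upper gradients $g$ of $u$. Then the same is true, with new constants and neighborhoods, for some $s\in[1,p)$ in place of $p$.
\end{theorem}

\section{Proof of the sharp characterization}

We start with two lemmas that pass between curves and chains. The first is a version of a compactness argument found in \cite[Proposition 2.17]{HK}, \cite[Lemma 5.18]{Ch} and, for chains, \cite{EB}. We include the proof because our measure is not yet known to have full support.

\begin{lemma}\label{lem:chains}
Let $K$ be a compact metric space with a finite measure, let $1\le p<\infty$, and let $g\in L^p(K)$ be a nonnegative Borel function. Let $\Delta\colon K\times K\to[0,\infty)$ be upper semicontinuous, with $\Delta(\gamma(0),\gamma(1))\le\int_\gamma g\,ds$ for all rectifiable, possibly constant, curves $\gamma\colon[0,1]\to K$. Then for each $\delta>0$ there are $\sigma>0$ and a continuous $h\colon K\to[0,\infty)$ with $\|h\|_{L^p(K)}\le\|g\|_{L^p(K)}+\delta$ such that
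$$
\Delta(x_0,x_n)\le\delta+\sum_{j=0}^{n-1}h(x_j)\,d(x_j,x_{j+1})
$$
for every $\sigma$-chain $x_0,\dots,x_n$ in $K$.
\end{lemma}

\begin{proof}
By the Vitali--Carath\'eodory theorem there are $\eta>0$ and a lower semicontinuous $\tilde g\ge\max\{g,\eta\}$ with $\|\tilde g\|_{L^p}\le\|g\|_{L^p}+\delta$. Choose continuous functions $h_k\ge\eta$ increasing to $\tilde g$. We claim that $h=h_k$ and $\sigma=1/k$ work for some $k$.

If not, for each $k$ there is a $1/k$-chain $x_0,\dots,x_n$, with distinct consecutive points, that violates the inequality for $h_k$. Put $\ell_j=\sum_{i<j}d(x_i,x_{i+1})$ and $L_k=\ell_n$. Since $\Delta$ vanishes on the diagonal, $0<L_k\le\eta^{-1}\max\Delta$. Define $\gamma_k(t)=x_j$ for $\ell_j\le L_kt<\ell_{j+1}$, and $\gamma_k(1)=x_n$. Then
$$
d(\gamma_k(s),\gamma_k(t))\le L_k|s-t|+\frac1k,\qquad
\delta+L_k\int_0^1h_k\circ\gamma_k\,dt<\Delta(\gamma_k(0),\gamma_k(1)).
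$$
By the diagonal argument of the Arzel\`a--Ascoli theorem, along a subsequence $L_k\to L$ and $\gamma_k$ converges uniformly to an $L$-Lipschitz curve $\gamma$. For fixed $m$ we have $h_m\le h_k$ when $k\ge m$, so
$$
\delta+\int_\gamma h_m\,ds\le\delta+L\int_0^1h_m\circ\gamma\,dt\le\Delta(\gamma(0),\gamma(1)).
$$
Letting $m\to\infty$ gives $\delta+\int_\gamma g\,ds\le\Delta(\gamma(0),\gamma(1))<\infty$, a contradiction.
\end{proof}

In the other direction, admissible functions on fine nets produce an upper gradient.

\begin{lemma}\label{lem:curves}
Let $K$ be compact and $Q$-homogeneous with constant $H$, let $1<p<\infty$, and let $f\colon K\to Y$ be continuous. Suppose $r_k\to0$, $\delta_k\to0$, and $c_k$ is $\delta_k$-admissible for $f$ on an $r_k$-net $N_k$ of $K$, with $\|c_k\|_{\ell^p(N_k)}\le T$. Then $\|f\|_{\dot N^{1,p}(K)}\le C(H,Q,p)\,T$.
\end{lemma}

\begin{proof}
Define on $K$ the functions
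$$
g_k:=r_k^{-Q/p}\sum_{x\in N_k}c_k(x)\chi_{B(x,2r_k)}.
$$
These balls have overlap at most $4^QH$, and by Lemma~\ref{lem:count} each has measure at most $8^QHr_k^Q$ in $K$. Hence $\|g_k\|_{L^p(K)}\le CT$.

Let $\gamma$ be a nonconstant rectifiable curve in $K$, and let $4r_k<\diam\gamma$. The balls $B(x,r_k)$, $x\in N_k$, cover the connected image of $\gamma$. So there are distinct $x_0,\dots,x_n\in N_k$ such that each $B(x_j,r_k)$ meets $\gamma$, consecutive balls intersect, $\gamma(0)\in B(x_0,r_k)$ and $\gamma(1)\in B(x_n,r_k)$. The curve has length at least $r_k$ inside each $B(x_j,2r_k)$. Therefore
$$
\int_\gamma g_k\,ds\ge r_k^{\alpha_p}\sum_jc_k(x_j)\ge d_Y(f(x_0),f(x_n))-\delta_k,
$$
and by continuity $\liminf_k\int_\gamma g_k\,ds\ge d_Y(f(\gamma(0)),f(\gamma(1)))$.

By reflexivity and Mazur's lemma, there are convex combinations $G_m$ of $\{g_k:k\ge m\}$ that converge in $L^p(K)$. They satisfy the same lower bound along every curve. Given $\eta>0$, pass to a subsequence with $\sum_m\|G_{m+1}-G_m\|_{L^p}<\eta$. The Borel function $G_1+\sum_m|G_{m+1}-G_m|$ dominates every $G_m$ at every point. It is thus an upper gradient of $f$, and its norm is at most $CT+\eta$.
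\end{proof}

For the next three lemmas, $X$, $Q$ and $p$ are as in Theorem~\ref{thm:main}, and $\alpha=\alpha_p$. The first one removes the unknown measure from the problem.

\begin{lemma}\label{lem:noconc}
Let $\mu$ be a measure, let $1\le q<\infty$, and let $W$ be either $M^{1,q}_\loc(X,\mu\colon\R)$ or $N^{1,q}_\loc(X,\mu\colon\R)$. If $W\subset CH^{p,\alpha}(X\colon\R)$, then $\lim_{R\to0}[f]_{B(z,R)}=0$ for all $f\in W$ and $z\in X$.
\end{lemma}

\begin{proof}
We may assume $f(z)=0$. Take compact neighborhoods $K_1\subset K_2\subset\cdots$ of $z$ whose interiors cover $X$. We first find $f_k\in W$ such that $f_k-f$ is constant near $z$, $\sup_X|f_k|\le4^{-k}$, and $f_k$ has a gradient of the relevant kind on $K_k$ with $L^q(\mu)$-norm at most $4^{-k}$.

\smallskip\noindent\textbf{Case 1: the Newtonian class.}
Let $g\in L^q(K_k,\mu)$ be an upper gradient of $f$, and let $f^t=\max\{-t,\min\{f,t\}\}$ for $t>0$. Then $g\chi_{\{0<|f|<t\}}$ is an upper gradient of $f^t$ on $K_k$. Indeed, suppose $f^t$ has values $a<b$ at the ends of a curve. Each compact interval $I\subset(a,b)\setminus\{0\}$ is the image under $f$ of a subcurve whose ends are mapped to the ends of $I$, and disjoint intervals give disjoint subcurves. Exhausting $(a,b)\setminus\{0\}$ by one or two such intervals proves the assertion. By dominated convergence, $f_k=f^t$ works for small $t$.

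\smallskip\noindent\textbf{Case 2: the Haj\l asz class.}
Let $g\in L^q(K_1,\mu)$ be a Haj\l asz gradient of $f$. We may assume $g(z)=0$. This is clear if $\mu(\{z\})=0$, and otherwise $g(z)<\infty$ and we replace $g$ by $(g+g(z))\chi_{K_1\setminus\{z\}}$. Let $B=B(z,2R)\subset K_1$. Then $\|g\|_{L^q(B,\mu)}\to0$ as $R\to0$.

Let $\psi\colon X\to[0,1]$ be $1/R$-Lipschitz, equal to $1$ on $B(z,R)$ and to $0$ off $B$. If $\mu(B)=0$, then $\psi f$ has Haj\l asz gradient $0$. Otherwise choose a nonexceptional $w\in B$ with $g(w)^q\le\fint_Bg^q\,d\mu$. Since $|f-f(w)|\le4R(g+g(w))$ almost everywhere in $B$, the function $\psi\cdot(f-f(w))$ has the Haj\l asz gradient $(5g+4g(w))\chi_B$ on $X$, whose norm is at most $9\|g\|_{L^q(B,\mu)}$. In both situations the new function is bounded by $\osc_Bf$. So it serves as $f_k$ when $R$ is small.

\smallskip
For $a\in\ell^\infty$ put $F_a=\sum_k2^ka_kf_k$. The series converges uniformly, and summing gradients shows that $F_a\in W$. By Lemma~\ref{lem:systems}, $[F_a]_{K_1}<\infty$ for every $a$. This quantity is the supremum of the continuous seminorms $a\mapsto\|F_a\|_\cS$ on $\ell^\infty$. The uniform boundedness principle gives $[F_a]_{K_1}\le C\|a\|_\infty$. Hence
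$$
\lim_{R\to0}[f]_{B(z,R)}=\lim_{R\to0}[f_k]_{B(z,R)}\le[f_k]_{K_1}\le C2^{-k}
$$
for every $k$.
\end{proof}

Call $(u,h)$ a \emph{test pair} if $u\colon X\to\R$ is Lipschitz, $h\colon X\to[0,\infty)$ is continuous with compact support, and for some $\sigma>0$
$$
|u(x)-u(y)|\le d(x,y)\big(h(x)+h(y)\big)\qquad\text{whenever }d(x,y)\le\sigma .
$$
Call $z\in X$ a \emph{Morrey point} if there are $R,C_0>0$ such that
\begin{equation}\label{eq:star}
|u|_{\alpha,B(z,R)}\le C_0\|h\|_{L^p(X)}
\end{equation}
for all test pairs with $u=0$ outside $B(z,R)$. The next lemma is the main step.

\begin{lemma}\label{lem:hump}
If $z$ is not a Morrey point, then there is $f\in CH^{p,\alpha}(X\colon\R)$ with $[f]_{B(z,R)}\ge1/4$ for every $R>0$.
\end{lemma}

\begin{proof}
Fix $R_0>0$ such that $K=\{d(\cdot,z)\le R_0\}$ is compact. Let $H$ be its homogeneity constant, and put $m=4^QH$. We use two consequences of homogeneity. First, if $u$ is $L$-Lipschitz, then
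\begin{equation}\label{eq:lip}
[u]_F\le LH^{1/p}(\diam F)^{Q/p},\qquad F\subset K,
\end{equation}
because a pair contributes at most $L^pd(x_i,y_i)^Q$ to $\|u\|_\cS^p$. Second, at most $m$ pairs of an $r$-system in $K$ have a point in $B(z,r)$, because such pairs have $x_i\in B(z,2r)$.

\smallskip\noindent\textbf{Step 1: one hump.}
Let $(u,h)$ be a test pair and $\eta>0$. For small $r$, every $r$-system $\cS$ in $K$ satisfies $\|u\|_\cS^p\le r^Q\sum_i(2h(x_i)+\eta)^p$. Applying Lemma~\ref{lem:count} and letting $\eta\to0$, we get
$$
\limsup_{r\to0}E_r(u;K)\le2H^{1/p}\|h\|_{L^p(X)}.
$$
Since \eqref{eq:star} fails for all $R$ and $C_0$, and $|u|_{\alpha,K}\le[u]_K<\infty$, we can normalize to obtain the following. For every $R\le R_0/4$ and $\eta>0$ there is a Lipschitz function $u$ with
\begin{equation}\label{eq:hump}
u=0\text{ outside }B(z,R),\qquad[u]_K=1,\qquad\limsup_{r\to0}E_r(u;K)<\eta .
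\end{equation}
We only use radii of the form $R=d(z,w)$, which can be arbitrarily small because $z$ is not isolated. Then $u(w)=0$, and so $\sup|u|\le(2R)^\alpha$.

Fix $T\ge2$ with $m^{1/p}(2/T)^\alpha\le1/4$. We claim that there is a system $\cS$ in $K\cap B(z,(T+1)R)$ with $\|u\|_\cS\ge1/2$. Take an $r$-system in $K$ on which the seminorm of $u$ exceeds $3/4$, and discard the pairs with no point in $B(z,R)$. If a remaining pair has $d(x_i,y_i)>TR$, then $r>R$, so at most $m$ pairs remain. The function $u$ vanishes at one point of each such long pair, so the H\"older quotient of that pair is at most $(2/T)^\alpha$. Discarding the long pairs thus lowers the seminorm by at most $1/4$, and the claim follows.

\smallskip\noindent\textbf{Step 2: a sequence of humps.}
Put $r_0=R_0/2$. We choose $R_j$, $u_j$, $\cS_j$ and $r_j$ for $j=1,2,\dots$ in turn. Take a radius $R_j\le r_{j-1}/2$ of the above form, so small that for all $1\le i<j$
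$$
[u_i]_{K\cap B(z,(T+1)R_j)}\le2^{-i-2},
\qquad
\|v\|_{\cS_i}\le2^{-j-2}\ \text{ whenever }\sup|v|\le(2R_j)^\alpha .
$$
The first requirement can be met by \eqref{eq:lip}, and the second because $\cS_i$ is finite. Let $u_j$ and $\cS_j$ be given by Step 1 with $R=R_j$ and $\eta=2^{-j}$. Choose $0<r_j<R_j$ so that $E_r(u_j;K)\le2^{-j}$ for all $r\le r_j$.

The series $f=\sum_ju_j$ converges uniformly. By construction, $\|u_i\|_{\cS_j}\le2^{-i-2}$ whenever $i\ne j$. Therefore
$$
[f]_{B(z,(T+1)R_j)}\ge\|f\|_{\cS_j}\ge\frac12-\sum_{i\ge1}2^{-i-2}=\frac14
$$
for every $j$.

\smallskip\noindent\textbf{Step 3: the sum is compactly H\"older.}
Given $r>0$, split the indices into three groups: those with $r\le r_j$, those with $r_j<r<R_j$, and those with $R_j\le r$. The second group has at most one element.

For distinct $x,y\in K$, use this splitting with $r=d(x,y)$. It gives
$$
\sum_j\frac{|u_j(x)-u_j(y)|}{d(x,y)^\alpha}\le\sum_j2^{-j}+1+\sum_{R_j\le r}2\Big(\frac{2R_j}r\Big)^\alpha\le C_\alpha,
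$$
since $R_{j+1}\le R_j/2$. So every subseries of $\sum_ju_j$ has H\"older coefficient at most $C_\alpha$ on $K$.

Now let $\cS$ be any $r$-system in $K$. The first two groups contribute at most $1$ each to $\|f\|_\cS$. The sum over the third group vanishes outside $B(z,r)$, so at most $m$ pairs detect it, and it contributes at most $m^{1/p}C_\alpha$. Thus $[f]_K\le2+m^{1/p}C_\alpha$. Finally, $f$ vanishes outside $B(z,R_0/4)$, so $E_r(f;X)\le[f]_K$ for $r\le R_0/2$. By Lemma~\ref{lem:systems}, $f\in CH^{p,\alpha}(X\colon\R)$.
\end{proof}

Near a Morrey point there are many curves. The estimate below is a two-point modulus bound of the type considered in \cite{DJS}.

\begin{lemma}\label{lem:modulus}
If $z$ is a Morrey point, there are $R',C>0$ and $\lambda\ge1$ such that for all distinct $x,y\in B(z,R')$ and all Borel $g\colon X\to[0,\infty]$,
\begin{equation}\label{eq:modulus}
\inf_\gamma\int_\gamma g\,ds\le C\,d(x,y)^\alpha\,\|g\|_{L^p(B(x,\lambda d(x,y)))}.
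\end{equation}
The infimum is over the rectifiable curves from $x$ to $y$ in $B(x,\lambda d(x,y))$, and $\inf\emptyset=\infty$.
\end{lemma}

\begin{proof}
Decrease $R$ in \eqref{eq:star} so that $\{d(\cdot,z)\le R\}$ is compact, with homogeneity constant $H$. Choose $\Lambda\ge1$ with $C_0(16^QH)^{1/p}\Lambda^{-\alpha}\le1/2$. Put $\lambda=5\Lambda$ and $R'=R/(1+8\Lambda)$. Let $t=d(x,y)$ and $K=\{d(\cdot,x)\le4\Lambda t\}\subset B(z,R)$. By Lemma~\ref{lem:count}, $\HH^Q(K)\le16^QH(\Lambda t)^Q$.

We may assume $g\in L^p(K)$. Let $a$ be any positive real number smaller than the left side of \eqref{eq:modulus}, and let $0<\delta<a$. Apply Lemma~\ref{lem:chains} on $K$ with $\Delta=a\chi_{\{(x,y)\}}$, and call the resulting data $h_0$ and $\sigma$. For $w\in K$ set
$$
v(w):=\min\Big\{a,\ \inf\sum_jh_0(x_j)\,d(x_j,x_{j+1})\Big\},
$$
where the infimum is over the $\sigma$-chains in $K$ from $x$ to $w$. Then $v(x)=0$ and $v(y)\ge a-\delta$. Appending a point to a chain shows that
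$$
|v(w)-v(w')|\le d(w,w')\big(h_0(w)+h_0(w')\big)\qquad\text{if }d(w,w')\le\sigma.
$$
Let $\psi_k=\min\{1,(k-d(\cdot,x)/(\Lambda t))_+\}$, and define
$$
u:=\psi_2v,\qquad h:=\psi_4\cdot\Big(h_0+\frac a{\Lambda t}\Big),
$$
both extended by zero outside $K$. If $d(w,w')\le\min\{\sigma,\Lambda t\}$ and $u(w)\ne0$, then $\psi_4(w)=\psi_4(w')=1$, and hence $|u(w)-u(w')|\le d(w,w')(h(w)+h(w'))$. As $u$ and $h$ are bounded, $u$ is Lipschitz, and $(u,h)$ is a test pair. By \eqref{eq:star},
$$
a-\delta\le u(y)-u(x)\le C_0t^\alpha\Big(\|g\|_{L^p(K)}+\delta+\frac a{\Lambda t}\HH^Q(K)^{1/p}\Big)
\le C_0t^\alpha\big(\|g\|_{L^p(K)}+\delta\big)+\frac a2 .
$$
Letting $\delta\to0$ gives \eqref{eq:modulus} with $C=2C_0$.
\end{proof}

We can now assemble the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:noconc}, each of (a) and (b) implies (c).

Assume (c), and fix $z\in X$. By Lemma~\ref{lem:hump}, $z$ is a Morrey point, so \eqref{eq:modulus} holds. Taking $g=1$ shows that any distinct $x,y\in B(z,R')$ are joined by a curve, and that
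$$
\HH^Q(B(x,\lambda t))\ge C^{-p}t^Q,\qquad t=d(x,y).
$$
Fix $w\in B(z,R')\setminus\{z\}$ and put $\rho=d(z,w)/2$. If $x\in B(z,\rho)$ and $0<t\le\rho$, a curve from $x$ to $w$ contains a point $y$ with $d(x,y)=t$, and this point lies in $B(z,R')$. So the lower mass bound holds for all small balls centered near $z$. The upper bound is in Lemma~\ref{lem:count}.

Next let $B=B(x_0,r)$ be a small ball near $z$, and put $\tau=2\lambda+1$. If $g$ is an upper gradient on $\tau B$ of an arbitrary mapping $f$, then \eqref{eq:modulus} gives
\begin{equation}\label{eq:morrey}
|f|_{\alpha,B}^p\lesssim\int_{\tau B}g^p .
\end{equation}
For real valued $f$, the upper mass bound turns this into $\osc_Bf\lesssim r(\fint_{\tau B}g^p)^{1/p}$. Hence \eqref{eq:PI} holds near $z$ for all functions and all their upper gradients. Since $\Lip u$ is an upper gradient of a Lipschitz function $u$, a covering of each compact set by finitely many such neighborhoods proves (d).

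Now assume (d). We prove the last assertion of the theorem, which contains (a) and (b). Let $x\ne y$ be close to a given point $z$, and let $t=d(x,y)$. Put $B_k=B(x,2^{1-k}t)$ for $k\ge0$ and $B_k=B(y,2^{1+k}t)$ for $k<0$. A test pair satisfies $\Lip u\le2h$, so
\begin{equation}\label{eq:telescope}
|u(x)-u(y)|\le\sum_{k\in\Z}|u_{B_{k+1}}-u_{B_k}|\lesssim\sum_{k\in\Z}2^{-|k|}t\Big(\fint_{\lambda B_k}h^p\Big)^{1/p}\lesssim t^\alpha\|h\|_{L^p(X)}.
\end{equation}
Thus every point is a Morrey point. As above, \eqref{eq:morrey} and the upper gradient form of \eqref{eq:PI} hold near every point.

Let $f\in N^{1,p}_\loc(X\colon V)$, let $E$ be compact, and let $g\in L^p(K)$ be an upper gradient of $f$ on a compact neighborhood $K$ of $E$. By compactness, \eqref{eq:morrey} holds with uniform constants, and $\tau B\subset K$, for all small balls $B$ that meet $E$. For an $\eps$-cover of $E$ by balls $B_i$ of one small radius, the balls $\tau B_i$ have bounded overlap, by homogeneity. So $\sum_i|f|_{\alpha,B_i}^p\lesssim\int_Kg^p$, and $f\in CH^{p,\alpha}(X\colon V)$. This summation is the one used in \cite{ACG}.

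Conversely, let $f\in CH^{p,\alpha}(X\colon V)$, and let $N$ be an $r$-net of a compact set $K$. The function $c(x)=2|f|_{\alpha,B(x,3r)}$ is $\delta$-admissible for every $\delta>0$. The balls $B(x,3r)$, $x\in N$, form a $\frac16$-cover of $K$, so $\|c\|_{\ell^p(N)}$ stays bounded as $r\to0$. By Lemma~\ref{lem:curves}, $f\in N^{1,p}_\loc(X\colon V)$.

In view of \eqref{eq:MinN}, it remains to show that each $f\in N^{1,p}_\loc(X\colon V)$ lies in $M^{1,p}_\loc(X\colon V)$. Apply Theorem~\ref{thm:BB} to a small relatively compact ball $U$ centered at $z$, obtaining $s<p$. Let $g\in L^p(U)$ be an upper gradient of $f$ on $U$, extended by zero. It is also an upper gradient of $\|f(\cdot)-f(y)\|$ on $U$. For $x,y$ near $z$, telescoping as in \eqref{eq:telescope} with the $s$-Poincar\'e inequality gives
$$
\|f(x)-f(y)\|\lesssim d(x,y)\big(M_\rho(g^s)(x)^{1/s}+M_\rho(g^s)(y)^{1/s}\big)
$$
for a small fixed $\rho$. Since $p/s>1$, the mapping $f$ has a Haj\l asz gradient in $L^p$ on a neighborhood of $z$. Cover a given compact set by finitely many such neighborhoods, and add the corresponding gradients. Adding a large constant as well takes care of the pairs of points whose distance is at least a Lebesgue number of the cover.
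\end{proof}

\begin{remark}
If (d) fails, then some point is not a Morrey point. The proof of Lemma~\ref{lem:hump} then gives $\frac14\|a\|_\infty\le[\sum_ja_ju_j]_K\le C\|a\|_\infty$ for all $a\in\ell^\infty$. For compact $X$ we may take $K=X$, so $CH^{p,\alpha_p}(X\colon\R)$, normed by $\sup|f|+[f]_X$, contains a copy of $\ell^\infty$. In that case it is not isomorphic to any separable or reflexive Banach space.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Put $Q'=p(1-\alpha)$, so that $Q'<p$ and $\alpha=1-Q'/p$. If $Q'\ge Q$, then $X$ is locally $Q'$-homogeneous, and Theorem~\ref{thm:main} applies with $Q'$. Condition (d) then holds precisely when $Q'=Q$ and $X$ supports a local $p$-Poincar\'e inequality.

Let $Q'<Q$. Bounded Lipschitz functions belong to all the local Sobolev classes, so it suffices to find one outside $CH^{p,\alpha}$. Let $E$ be a compact set with nonempty interior and $K$ a compact neighborhood of $E$. For small $r$, an $r$-net $N$ of $E$ has $\#N\gtrsim r^{-Q}$. By \eqref{eq:annulus}, for $x\in N$ there is $y_x$ with $r/(2A)\le d(x,y_x)<r/2$. The system $\{(x,y_x)\}$ shows that the $1$-Lipschitz function $u=\min\{1,\dist(\cdot,N)\}$ has $[u]_K^p\gtrsim r^{Q'-Q}$, which is unbounded as $r\to0$. The uniform boundedness principle, valid also for the $p$-seminorms that occur when $p<1$, yields a bounded Lipschitz $u$ with $[u]_K=\infty$. Lemma~\ref{lem:systems} concludes the proof.
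\end{proof}

\section{Relaxed compactly H\"older and Newtonian seminorms}

Lemmas~\ref{lem:count}, \ref{lem:chains} and \ref{lem:curves} use neither $p>Q$ nor any lower bound on the measure. They are all that is needed here.

\begin{proof}[Proof of Theorem~\ref{thm:relaxed}]
If $\langle f\rangle_{p,\alpha_p}(K)<T$, then for each $k$ there are $r_k<1/k$ and a $1/k$-admissible function on an $r_k$-net with $\ell^p$-norm at most $T$. The first inequality follows from Lemma~\ref{lem:curves}.

For the second, let $g\in L^p(K)$ be an upper gradient of $f$, and let $0<\eta\le\delta$. Apply Lemma~\ref{lem:chains} with $\Delta(x,y)=d_Y(f(x),f(y))$ and error $\eta$, obtaining $h$ and $\sigma$. Let $2r\le\sigma$, let $N$ be any $r$-net, and put $c=2r^{Q/p}h$ on $N$. If $d(x_j,x_{j+1})\le2r$, then
$$
h(x_j)\,d(x_j,x_{j+1})\le2rh(x_j)=r^{\alpha_p}c(x_j).
$$
So $c$ is $\delta$-admissible. By Lemma~\ref{lem:count},
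$$
\limsup_{r\to0}\,\sup_N\|c\|_{\ell^p(N)}\le2H^{1/p}\|h\|_{L^p(K)}\le2H^{1/p}\big(\|g\|_{L^p(K)}+\eta\big).
$$
Let $\eta\to0$, and then take the supremum over $\delta$ and the infimum over $g$.
\end{proof}

\begin{remark}
The proof shows that the nets may be prescribed in advance, and that the lower limit may be replaced by the upper limit. The theorem does not extend to $p=1$. For the Cantor function on $[0,1]$ and $p=Q=1$, the choice $c(x)=\osc_{B(x,3r)}f$ gives $\langle f\rangle_{1,0}([0,1])<\infty$, but $f$ has no integrable upper gradient.
\end{remark}

\section{The endpoint for modified compactly H\"older mappings}

The positive part follows the maximal function approach of \cite{ACG1}, with the classical endpoint estimate \eqref{eq:LlogL} in place of the strong type inequality. The negative part develops the idea of \cite[Section 5]{ACG} that one bump can be counted by balls of many different radii.

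\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
Write $\alpha=\alpha_p$.

(i) Fix a compact set $E$, a compact neighborhood $K$ of $E$, and $\eps\in(0,1)$. Let $g$ be a gradient on $K$ as in the statement, extended by zero. We first check \eqref{eq:morrey} for small balls $B$ that meet $E$. For upper gradients this was done in the proof of Theorem~\ref{thm:main}. For Haj\l asz gradients, let $x,y\in B$ and $t=d(x,y)>0$. For $k\ge0$ choose a nonexceptional $x_k\in B(x,2^{-k}t)$ with
$$
g(x_k)^p\le\fint_{B(x,2^{-k}t)}g^p\lesssim(2^{-k}t)^{-Q}\int_{3B}g^p,
$$
and choose $y_k$ likewise. Summing the Haj\l asz inequality along $\dots,x_1,x_0,y_0,y_1,\dots$ and using continuity gives \eqref{eq:morrey} with $\tau=3$.

Let $\{B_i\}$ be an $\eps$-cover of $E$ with small radii $r_i$. For $x\in\eps B_i$ we have $\tau B_i\subset B(x,2\tau r_i)$, and hence $|f|_{\alpha,B_i}^p\lesssim\HH^Q(\eps B_i)M_\rho(g^p)(x)$. Average over $\eps B_i$ and sum. Since these balls are disjoint,
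$$
\sum_i|f|_{\alpha,B_i}^p\lesssim\int_KM_\rho(g^p),
$$
which is finite by \eqref{eq:LlogL}.

(ii) The hypothesis gives $\sum_{k\ge1}k2^{kp}|\{G>2^k\}|=\infty$. Put
$$
b_k:=\min\big\{|\{G>2^k\}|,\,2^{-kp}\big\},\qquad m_k:=b_k-b_{k+1}\ge0 .
$$
Then $\sum_kk2^{kp}b_k=\infty$. Writing $b_k=\sum_{j\ge k}m_j$ and changing the order of summation, we obtain
\begin{equation}\label{eq:diverge}
\sum_kk2^{kp}m_k=\infty .
\end{equation}

Let $E$ be a compact set with nonempty interior, let $A$ be as in \eqref{eq:annulus}, and let $c>0$ be small. Set
$$
\rho_k:=c2^{-k},\qquad s_k:=cm_k^{1/Q}\le2^{-k(p/Q-1)}\rho_k .
$$
For small $c$, balls of radii $2\rho_k$ centered in $E$ have total measure less than $\HH^Q(E)$. We can therefore choose $z_k\in E\setminus\bigcup_{i<k}B(z_i,2\rho_i)$ inductively. The balls $B(z_k,\rho_k)$ are pairwise disjoint. For small $c$ they lie in a compact set, and $\HH^Q(B(z_k,s_k))\le m_k$. From now on we omit the indices with $m_k=0$. Define
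$$
f:=\sum_k2^k\big(s_k-d(\cdot,z_k)\big)_+,\qquad g:=\sum_k2^k\chi_{B(z_k,s_k)} .
$$
The first series converges uniformly, since $p>Q$. Each term of $g$ is both a Haj\l asz gradient and an upper gradient of the corresponding term of $f$, so the same holds for the sums. If $k\ge1$ is the least integer with $2^k>t$, then
$$
\HH^Q(\{g>t\})\le\sum_{j\ge k}m_j=b_k\le|\{G>t\}|.
$$

Let $J_k$ be the set of integers $j\ge0$ with $(4A)^{j+1}s_k\le\rho_k$. Then $\#J_k\gtrsim k$ for large $k$. For $j\in J_k$, use \eqref{eq:annulus} to find $y_{k,j}$ such that
$$
(4A)^js_k\le t_{k,j}:=d(y_{k,j},z_k)<A(4A)^js_k,
$$
and let $B_{k,j}=B(y_{k,j},3t_{k,j})$. The ball $\frac16B_{k,j}$ lies in the annulus $\{t_{k,j}/2<d(\cdot,z_k)<3t_{k,j}/2\}$. Since $t_{k,j+1}>4t_{k,j}$ and $t_{k,j}<\rho_k/4$, all the balls $\frac16B_{k,j}$ are pairwise disjoint. Each $B_{k,j}$ contains $z_k$ and $y_{k,0}$, where $f$ takes the values $2^ks_k$ and $0$. Hence
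$$
|f|_{\alpha,B_{k,j}}^p\ge(2^ks_k)^p(As_k)^{Q-p}\gtrsim2^{kp}m_k .
$$
By \eqref{eq:diverge}, for each $r_E>0$ there are finite families of balls $B_{k,j}$, with radii less than $r_E$, whose $p$-sums are arbitrarily large. Each such family extends to a $\frac16$-cover of $E$: add the balls $B(w,\sigma)$, where $w$ runs through a $\sigma$-net of the uncovered part of $E$ and $\sigma$ is smaller than all the $t_{k,j}$ used. Thus $f\notin CH_m^{p,\alpha}(X\colon\R)$.
\end{proof}

\section{Example of the characterization without Ahlfors regularity}

\begin{theorem}\label{thm:example}
There is a compact connected set $X\subset\R^2$ with $0<\HH^1(X)<\infty$ that is not locally $1$-Ahlfors regular, and for which
$$
CH^{p,1-1/p}(X\colon\R)=N^{1,p}_\loc(X,\HH^1\colon\R),\qquad1<p<\infty .
$$
For $p>2$ this class also equals $M^{1,p}_\loc(X,\HH^1\colon\R)$. For $1<p<2$, the measure $\HH^1$ does not support a local $p$-Poincar\'e inequality on $X$.
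\end{theorem}

\begin{proof}
For $k\ge1$, divide the square $[2^{-k},2^{1-k}]^2$ into $k^2$ square cells of side $\ell_k=2^{-k}/k$. Let $X_k$ be the union of the edges of these cells, and let $X=\{0\}\cup\bigcup_kX_k$, with the Euclidean metric and the measure $\mu=\HH^1$. Then $\mu(X_k)=2(k+1)2^{-k}$, and for $x\in X_k$
\begin{equation}\label{eq:volume}
\mu(B(x,r))\approx
\begin{cases}
r,&0<r\le\ell_k,\\
r^2/\ell_k,&\ell_k\le r\le2^{-k},\\
r\log(4/r),&2^{-k}\le r\le2 .
\end{cases}
\end{equation}
The last formula also holds at $x=0$ for all $r\le2$. So $\mu$ is doubling, but $X$ is not locally $1$-Ahlfors regular. As a planar set, $X$ is $2$-homogeneous, so Lemma~\ref{lem:systems} applies.

Two points $x,y\in X$ at distance $t$ are joined by an arc in $X$ of length at most $4t$. Indeed, points on distinct parallel lines of $X_k$ have $t\ge\ell_k$ and need a detour of at most $2\ell_k$, and all other pairs are joined by a monotone staircase. If $g$ is an upper gradient of $f$, H\"older's inequality gives
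\begin{equation}\label{eq:arc}
|f(x)-f(y)|\le(4t)^{1-1/s}\|g\|_{L^s(B(x,5t))},\qquad s>1 .
\end{equation}
Taking $s=p$ and using bounded overlap, we get $N^{1,p}_\loc\subset CH^{p,1-1/p}$.

Conversely, suppose $[f]_X<\infty$, and fix finitely many edges. For small $r$, mark on each of them as many consecutive points at spacing $r$ as possible, staying at distance at least $r$ from the ends. The consecutive pairs, over all these edges, form one $r$-system. The piecewise affine interpolants of $f$, taken constant near the ends, therefore have total $p$-energy at most $[f]_X^p$, and they converge uniformly to $f$. It follows that $f$ is absolutely continuous on each edge, and that $\int_X|f'|^p\,d\mu\le[f]_X^p$. A curve with distinct endpoints contains an arc joining them, and such an arc consists of pieces of edges that accumulate at most at the endpoint $0$. Since $f$ is continuous, a Borel representative of $|f'|$ is an upper gradient. This proves the first equality.

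Now let $2<s<p$, and let $g\in L^p(X)$ be an upper gradient of a continuous $f$. Put $\omega(x,t)=t\,\mu(B(x,t))^{-1/s}$. By \eqref{eq:volume}, $\omega(x,t)\lesssim\omega(x,t')$ for $t\le t'$. We claim that
\begin{equation}\label{eq:grid}
|f(x)-f(y)|\lesssim\omega(x,t)\,\|g\|_{L^s(B(x,Ct))},\qquad t=|x-y| .
\end{equation}
By doubling, the roles of $x$ and $y$ are interchangeable.

Suppose first that $x,y\in X_k$. If $t\le\ell_k$, use \eqref{eq:arc}. Otherwise $x$ and $y$ lie in a square $S$ of side at most $3t$ made of cells. Let $F$ be bilinear on each cell and equal to $f$ at the vertices. On an edge $e$, the oscillation of $f$ is at most $\ell_k^{1-1/s}\|g\|_{L^s(e)}$. This bounds $|f-F|$ on $e$, and it gives $\int_S|\nabla F|^s\,dx\lesssim\ell_k\int_{S\cap X}g^s\,d\mu$. Morrey's inequality in the square $S$ yields
$$
|f(x)-f(y)|\lesssim t^{1-2/s}\ell_k^{1/s}\|g\|_{L^s(S\cap X)},
$$
which is \eqref{eq:grid}. If $x\in X_k$ and $y\in X_{k+1}$, pass through the common corner, which is within distance $t$ of both points. If $x\in X_k$ and $y\in\{0\}\cup\bigcup_{j\ge k+2}X_j$, then $t\approx2^{-k}$. In this case we add the oscillations of $f$ on the sets $X_j$, $j\ge k$, and use
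$$
\sum_{j\ge k}2^{-j}(j2^{-j})^{-1/s}\lesssim2^{-k}(k2^{-k})^{-1/s}\approx\omega(x,t).
$$
This proves \eqref{eq:grid}. Hence a multiple of $(M(g^s))^{1/s}$ is a Haj\l asz gradient of $f$, where $M$ is the maximal operator of the doubling measure $\mu$. It lies in $L^p(X)$. With \eqref{eq:MinN}, we conclude that $M^{1,p}_\loc=N^{1,p}_\loc$.

Finally, let $1<p<2$, and consider
$$
u_k(x_1,x_2)=\min\big\{1,(x_1+x_2-2^{1-k})_+/\ell_k\big\}
$$
on $B=B(0,2^{2-k})$. It takes each of the values $0$ and $1$ on a fixed proportion of $B$, so the left side of \eqref{eq:PI} is bounded below. It varies only on two edges of $X_k$, so $\int_X(\Lip u_k)^p\,d\mu\lesssim\ell_k^{1-p}$. The $p$-th power of the right side of \eqref{eq:PI} is therefore at most a constant times
$$
\frac{2^{-kp}\ell_k^{1-p}}{k2^{-k}}=k^{p-2},
$$
which tends to $0$.
\end{proof}

\end{document}
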